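\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}

\title{Expansive Actions of Nilpotent Groups\\ on Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Ga$ be a finitely generated virtually nilpotent group acting expansively by automorphisms on a locally compact group $G$, and let $H$ be any closed invariant subgroup. We prove that the identity component of $G$ is nilpotent, and that the action on $G/H$ is expansive if $\Ga$ is virtually abelian or if one of $H$ and $G/H$ is finite dimensional. This extends theorems of Shah, in which $\Ga$ is cyclic and $H$ is compact or normal. We also show that, among virtually solvable groups, the finitely generated virtually nilpotent ones are exactly those whose expansive actions on finite dimensional groups always have expansive quotients.
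\end{abstract}

\noindent Primary: 22D05, 22D45. Secondary: 37B05, 22E25.

\section{Introduction}

Let a group $\Ga$ act by automorphisms on a locally compact Hausdorff group $G$ with identity $e$. For $A\subset G$ and $P\subset\Ga$ put
$$A_P=\bigcap_{\ga\in P}\ga(A),\qquad A_\emptyset=G.$$
The action is {\it expansive} if $U_\Ga=\{e\}$ for some neighbourhood $U$ of $e$. More generally, for a closed invariant subgroup $H$, the action is {\it expansive on} $G/H$ if $(UH)_\Ga=H$ for some neighbourhood $U$ of $e$. For $\Ga=\Z$ these are the definitions used by Shah \cite{Sh}. We write $G^0$ for the identity component of $G$, and call a locally compact space {\it finite dimensional} if the covering dimensions of its compact subsets are bounded.

For a single expansive automorphism, Shah \cite{Sh} proved that $G^0$ is nilpotent, and that the induced map on $G/H$ is expansive when $H$ is compact or normal. The second statement had been obtained for normal subgroups of totally disconnected groups by Gl\"ockner and Raja \cite{GR}, and for $\Z^d$-actions and normal subgroups of compact groups by Schmidt (\cite{S}, Corollary 6.15). Bhattacharya \cite{Bh1} showed that a connected Lie group with an expansive action of a virtually nilpotent group is nilpotent. The arguments of \cite{Sh} use the fact that one expansive automorphism forces $G^0$ to be finite dimensional. This already fails for $\Ga=\Z^2$, as the dual group of $\Z[x^{\pm1},y^{\pm1}]/(3+x+y)$ shows.

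For non-abelian $\Ga$, quotients are delicate even when $G$ is compact and abelian. Chung and Li conjectured that expansivity passes to quotients of compact groups for a class of groups containing all polycyclic-by-finite groups (\cite{CL}, Conjecture 3.6). Bhattacharya \cite{Bh2} gave a counterexample, an action of a group $\Z^2\rtimes\Z$ on the $3$-torus. He also showed that expansive actions of finitely generated nilpotent groups on compact connected abelian groups are ergodic, which rules out quotients of the kind occurring in his example. For the nilpotent case of the conjecture see Lind and Schmidt (\cite{LS}, Problem 5.26).

We extend both theorems of Shah. We show that $G^0$ is nilpotent whenever the action is expansive and every finitely generated subgroup of $\Ga$ is virtually nilpotent, with no assumption on dimension (see Theorem \ref{nilp}). We show that an expansive $\Z^d$-action on any locally compact group is expansive on $G/H$ for {\it every} closed invariant subgroup $H$ (see Corollary \ref{Zd}). For $d=1$ this removes the hypothesis on $H$ from the theorem in \cite{Sh}. The same conclusion holds for all finitely generated virtually nilpotent groups $\Ga$ if $H$ or $G/H$ is finite dimensional, or if some abelian subgroup of $\Ga$ acts expansively on $H$ (see Theorem \ref{quotient}). On the way we prove, for an expansive action of any polycyclic-by-finite group, that expansivity on $G/H$ is equivalent to expansivity on $G^0/H^0$ (see Theorem \ref{components}).

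Finally we show that virtual nilpotency is the right hypothesis. Both conclusions fail for every polycyclic-by-finite group which is not virtually nilpotent, and the quotient theorem for finite dimensional groups characterises the finitely generated virtually nilpotent groups among all virtually solvable groups (see Theorem \ref{sharp}). We do not settle the nilpotent case of the conjecture of Chung and Li in infinite dimension. Theorem \ref{quotient} shows that it is the only obstacle to removing all the additional hypotheses (see Remark \ref{open}).

\section{Nilpotency and quotients for expansive groups of automorphisms}

All actions on groups are by topological automorphisms. An almost connected locally compact group has a largest compact normal subgroup. This subgroup is characteristic, and the quotient by it is a Lie group. We begin with some formal properties of expansivity.

\begin{lemma}\label{basic}
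Let $\Ga$ act on a locally compact group $G$, and let $H\subset L$ be closed invariant subgroups.
\begin{enumerate}
\item A subgroup of finite index in $\Ga$ is expansive on $G/H$ if and only if $\Ga$ is.
\item If $\Ga$ is expansive on $G/H$, then it is expansive on $L/H$.
\item If $\Ga$ is expansive on $G/L$ and on $L/H$, then it is expansive on $G/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Ga=\Ga_1T$ with $\Ga_1$ a subgroup and $T$ finite, then $(U_TH)_{\Ga_1}\subset(UH)_\Ga\subset(UH)_{\Ga_1}$. This gives (1). The other assertions follow from $UH\cap L=(U\cap L)H$ and $(UH)_\Ga\subset(UL)_\Ga$.
\end{proof}

We study connected groups through modules over the real group ring $\R\Ga$. We write $\|\cdot\|_1$ for the norm of the real Banach algebra $\ell^1(\Ga)\supset\R\Ga$. Call a left $\R\Ga$-module {\it expansive} if it is finitely generated and has no non-zero $\Ga$-invariant seminorm. Quotients of expansive modules are expansive. The notion is unchanged when $\Ga$ is replaced by a subgroup $\Ga_1$ of finite index, since a $\Ga_1$-invariant seminorm $p$ gives the $\Ga$-invariant seminorm $m\mapsto\max_{\ga}p(\ga m)$. If $\Ga$ is polycyclic-by-finite, then $\Z\Ga$ and $\R\Ga$ are Noetherian by a theorem of P.~Hall (\cite{Pa}, Theorem 10.2.7).

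The next lemma is a variant of Theorem 3.1 of \cite{CL}.

\begin{lemma}\label{modules}
For an $\R\Ga$-module $M$ with generators $m_1,\dots,m_k$, the following are equivalent:
\begin{enumerate}
\item $M$ is expansive.
\item For every $\epsilon>0$ there are $a_{ij}\in\R\Ga$ such that $m_i=\sum_ja_{ij}m_j$ and $\sum_j\|a_{ij}\|_1\le\epsilon$ for all $i$.
\item $\ell^1(\Ga)\otimes_{\R\Ga}M=0$.
\end{enumerate}
If these hold and $\Ga$ is abelian, then $(1-b)M=0$ for some $b\in\R\Ga$ with $\|b\|_1<1$.
\end{lemma}

\begin{proof}
The formula $p(m)=\inf\{\sum_j\|a_j\|_1\mid m=\sum_ja_jm_j\}$ defines an invariant seminorm, so (1) implies (2). For $\epsilon<1$ the matrix $I-(a_{ij})$ is invertible over $\ell^1(\Ga)$, so (2) implies (3). If $p$ is an invariant seminorm, the completion of $M/\ker p$ is an $\ell^1(\Ga)$-module, and the natural map from $M$ to it factors through $\ell^1(\Ga)\otimes_{\R\Ga}M$. Hence (3) implies (1). For abelian $\Ga$, the element $\det(I-(a_{ij}))$ annihilates $M$, and it tends to $1$ in $\ell^1(\Ga)$ as $\epsilon\to0$.
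\end{proof}

Let $G$ be a connected locally compact group. It is the projective limit of the Lie groups $G/C$, where $C$ runs over the compact normal subgroups with Lie quotient. Hence $\Lc(G)=\Hom(\R,G)$ is the projective limit of the Lie algebras $\Lc(G/C)$. Let
$$M(G)=\varinjlim\ \Lc(G/C)^*.$$
The maps in this direct system are injective, and $\Lc(G)$ is the space of all linear functionals on $M(G)$. An action of $\Ga$ on $G$ makes $M(G)$ an $\R\Ga$-module. If $X$ is a compact abelian group with character group $\widehat X$, then $M(X^0)=\R\otimes_\Z\widehat X$, and this space is finite dimensional if and only if $X$ is (see Chapters 7 and 8 of \cite{HM}).

\begin{lemma}\label{linear}
If $\Ga$ acts expansively on a connected locally compact group $G$, then $M(G)$ is an expansive module.
\end{lemma}

\begin{proof}
Let $U$ be a neighbourhood of $e$ with $U_\Ga=\{e\}$. It contains the preimage of a neighbourhood of the identity in some Lie quotient $G/C$. So there is a finite set $S\subset M(G)$ such that every $\xi\in\Lc(G)$ with $|\langle\xi,s\rangle|\le1$ for all $s\in S$ satisfies $\xi([-1,1])\subset U$. If $|\langle\xi,\cdot\rangle|\le1$ on $\Ga S$, then $\xi([-1,1])\subset U_\Ga$, and so $\xi=0$. Thus no non-zero linear functional on $M(G)$ is bounded on $\Ga S$. In particular $\Ga S$ spans $M(G)$. An invariant seminorm is bounded on $\Ga S$, so it vanishes by the Hahn--Banach theorem.
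\end{proof}

Quotients of $G$ correspond to submodules of $M(G)$, so we need conditions under which a submodule of an expansive module is expansive. The first is proved by induction along central elements, as in the vanishing theorems of Robinson \cite{Ro} and in \cite{Bh2}.

\begin{proposition}\label{sub}
Let $\Ga$ be finitely generated and virtually nilpotent, and let $N$ be a submodule of an expansive $\R\Ga$-module $M$. If $N$ is finite dimensional, or if $\Ga$ acts on $N$ through a virtually abelian group, then $N$ is expansive.
\end{proposition}

\begin{proof}
Since $\R\Ga$ is Noetherian, $N$ is finitely generated. After passing to a subgroup of finite index, we may assume that $\Ga$ is nilpotent and that every element of $[\Ga,\Ga]$ acts unipotently on $N$. In the finite dimensional case this uses the Lie--Kolchin theorem.

Call a pair of modules $N'\subset M'$ {\it bad} if $M'$ is expansive, $N'\ne0$, $N'$ has an invariant norm, and $[\Ga,\Ga]$ acts trivially on $N'$. A unipotent isometry $z$ of a normed space is the identity, because $(z-1)^2v=0$ implies $z^nv=v+n(z-1)v$. Hence a non-zero invariant seminorm $p$ on $N$ would give the bad pair $N/\ker p\subset M/\ker p$. It remains to show that there is no bad pair.

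Suppose there is one. As $\Ga$ satisfies the maximal condition on subgroups, we can choose a bad pair $N'\subset M'$ for which the kernel $\Lambda$ of the action on $M'$ is maximal. If $\Ga/\Lambda$ is abelian, Lemma \ref{modules} gives $b\in\R[\Ga/\Lambda]$ with $\|b\|_1<1$ and $(1-b)M'=0$. Then $\|v\|=\|bv\|\le\|b\|_1\|v\|$ for all $v\in N'$, which is impossible.

Therefore $\Ga/\Lambda$ is nilpotent and not abelian, and there is $z\in[\Ga,\Ga]$ whose image in $\Ga/\Lambda$ is central and non-trivial. Then $c=z-1$ is a module endomorphism of $M'$, and $cN'=0$. As $M'$ is Noetherian, $\ker c^n=\ker c^{2n}$ for some $n\ge1$. Hence $N'\cap c^nM'\subset\ker c^n\cap c^nM'=0$. Let $j\ge0$ be the largest integer with $N''=N'\cap c^jM'\ne0$. Then $N''$ embeds in $M''=c^jM'/c^{j+1}M'$. The module $M''$ is a quotient of $M'$, so it is expansive, and $N''\subset M''$ is a bad pair. Both $\Lambda$ and $z$ act trivially on $M''$. This contradicts the maximality of $\Lambda$.
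\end{proof}

An invertible linear map of a finite dimensional space is {\it hyperbolic} if it has no eigenvalue on the unit circle. The following consequence is essentially contained in \cite{Bh1}.

\begin{corollary}\label{hyp}
Let $\Ga$ be finitely generated and virtually nilpotent, and let $N$ be a finite dimensional expansive $\R\Ga$-module. Then some element of $\Ga$ is hyperbolic on $N$.
\end{corollary}

\begin{proof}
Passing to a subgroup of finite index, we may assume that the action is triangularisable over $\C$. Each composition factor of $N$ is then $\R$ or $\C$, with $\Ga$ acting through a character $\chi_i$. By Proposition \ref{sub} these factors are expansive, so none of the homomorphisms $\log|\chi_i|:\Ga\to\R$ is zero. A subgroup of $\R^k$ which lies in no coordinate hyperplane does not lie in their union. So there is $\ga\in\Ga$ with $|\chi_i(\ga)|\ne1$ for all $i$.
\end{proof}

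The second condition concerns $M/N$. It is a homological counterpart of the way in which shadowing passes from one element to a whole nilpotent group in the work of Osipov and Tikhomirov \cite{OT}.

\begin{proposition}\label{cosub}
Let $\Ga$ be finitely generated and virtually nilpotent, and let $N$ be a submodule of an expansive $\R\Ga$-module $M$. Suppose that $L=M/N$ is finite dimensional, or that it is an expansive $\R\Lambda$-module for some abelian subgroup $\Lambda$ of $\Ga$. Then $N$ is expansive.
\end{proposition}

\begin{proof}
If $L$ is finite dimensional, then some $\ga$ is hyperbolic on $L$ by Corollary \ref{hyp}. It preserves no non-zero seminorm on $L$, so the second hypothesis holds with $\Lambda=\langle\ga\rangle$. We therefore assume the second hypothesis. Replacing $\Ga$ by a nilpotent subgroup $\Ga_1$ of finite index, and $\Lambda$ by $\Lambda\cap\Ga_1$, we may also assume that $\Ga$ is nilpotent.

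Regard $B=\ell^1(\Ga)$ as a right $\R\Ga$-module. By Lemma \ref{modules}, some element $1-b$ of the commutative ring $\R\Lambda$ annihilates $L$ and acts invertibly on $B$. Hence $\Tor_i^{\R\Lambda}(B,L)=0$ for all $i\ge0$. For every subgroup $\Delta$ of $\Ga$ we have
$$\Tor_i^{\R\Delta}(B,L)=H_i(\Delta,B\otimes_\R L),$$
where $\ga(x\otimes l)=x\ga^{-1}\otimes\ga l$. By the Lyndon--Hochschild--Serre spectral sequence, if these groups vanish in all degrees for a normal subgroup of $\Delta$, then they vanish in all degrees for $\Delta$. Every subgroup of a nilpotent group is subnormal, and so $\Tor_1^{\R\Ga}(B,L)=0$. Thus $B\otimes_{\R\Ga}N$ embeds in $B\otimes_{\R\Ga}M=0$. As $N$ is finitely generated, it is expansive by Lemma \ref{modules}.
\end{proof}

\begin{theorem}\label{nilp}
Let $\Ga$ be a group all of whose finitely generated subgroups are virtually nilpotent, and let it act expansively on a locally compact group $G$. Then $G^0$ is nilpotent. The largest compact normal subgroup $K$ of $G^0$ is connected and central in $G^0$, and some element of $\Ga$ is hyperbolic on the Lie algebra of $G^0/K$.
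\end{theorem}

\begin{proof}
We may assume that $G$ is connected. By Lemma \ref{linear}, $M(G)$ is expansive. Since $K$ is characteristic, $N=\Lc(G/K)^*$ is a finite dimensional submodule of $M(G)$. Choose generators $m_1,\dots,m_k$ of $M(G)$ which include a basis of $N$, and take $a_{ij}$ as in Lemma \ref{modules} with $\epsilon=1/2$. Let $\Ga_0$ be the subgroup generated by the supports of the $a_{ij}$, and let $M_0=\sum_i\R\Ga_0m_i$. Every $\Ga_0$-invariant seminorm $p$ on $M_0$ satisfies $\max_ip(m_i)\le\frac12\max_ip(m_i)$. So $M_0$ is an expansive $\R\Ga_0$-module, and it contains $N$.

By Proposition \ref{sub} and Corollary \ref{hyp}, some $\ga\in\Ga_0$ is hyperbolic on $N$, and hence on $\Lc(G/K)$. A finite dimensional Lie algebra with an automorphism having no root of unity as an eigenvalue is nilpotent (\cite{Ja}, Theorem 2). Thus $G/K$ is nilpotent.

A compact connected group with an expansive group of automorphisms is abelian (Lam \cite{La}; see also \cite{S}, Theorem 2.4). So $K^0$ is a compact abelian normal subgroup of the connected group $G$, and it is central by Theorem 4 of \cite{Iw}. The totally disconnected normal subgroup $K/K^0$ is central in the connected group $G/K^0$. Hence $G$ is nilpotent. Finally, the largest compact normal subgroup of a connected nilpotent Lie group is a central torus. Applying this to the Lie quotients $G/C$, we see that $K$ is connected and central.
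\end{proof}

We now turn to the passage from $G^0$ to $G$. Every polycyclic-by-finite group has a subgroup of finite index which is {\it poly-}$\Z$, i.e.\ which has a finite subnormal series with infinite cyclic factors. The next two lemmas adapt the lexicographic arguments which Kitchens and Schmidt \cite{KS} use for compact groups.

\begin{lemma}\label{order}
A poly-$\Z$ group $\Ga$ has a well-ordering $\prec$ with the following property. Put $P(\ga)=\{\ga^{-1}\delta\mid\delta\prec\ga\}$ and ${\cal P}=\{P(\ga)\mid\ga\in\Ga\}$. Then every sequence in $\cal P$ has a subsequence which is non-decreasing under inclusion.
\end{lemma}

\begin{proof}
Let $1=\Ga_0\lhd\Ga_1\lhd\dots\lhd\Ga_d=\Ga$, where $\Ga_i/\Ga_{i-1}\cong\Z$ is generated by the image of $t_i$. Each element is uniquely of the form $\ga=t_d^{n_d}\cdots t_1^{n_1}$. Order $\Z$ as $0,1,-1,2,-2,\dots$, and order $\Ga$ lexicographically by $(n_d,\dots,n_1)$. As $\Ga_{i-1}$ is normal in $\Ga_i$,
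$$P(\ga)=\bigcup_{i=1}^d\ \bigcup_{j\in I(n_i)}t_i^j\,\Ga_{i-1},$$
where $I(0)=\emptyset$, $I(n)=\{-1,\dots,-(2n-1)\}$ for $n>0$, and $I(n)=\{1,\dots,2|n|\}$ for $n<0$. Every sequence of integers has a subsequence along which $I(n)$ is non-decreasing. Apply this to each of the $d$ coordinates in turn.
\end{proof}

Part (1) of the next lemma is a shadowing statement. For $\Ga=\Z$, shadowing on totally disconnected locally compact groups was proved by Peng \cite{Pe}, using tidy subgroups. Part (2) is known (see Section 4 of \cite{S}), and we include its short proof.

\begin{lemma}\label{trace}
Let $\Ga$ be a poly-$\Z$ group.
\begin{enumerate}
\item Let $\Ga$ act on a locally compact group $D$ with a compact open subgroup $U$. Then there is a finite set $F\subset\Ga$ such that, whenever $(x_\ga)_{\ga\in\Ga}$ is a family in $D$ with $x_\ga x_{\ga f}^{-1}\in\ga(U_F)$ for all $\ga\in\Ga$ and $f\in F$, the cosets $\ga(U)x_\ga$ have a common point.
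\item If $\Ga$ acts expansively on a compact group $C$, then $C$ satisfies the descending chain condition on closed invariant subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\prec$ and $\cal P$ be as in Lemma \ref{order}.

(1) We claim that there is a finite set $F$ such that
\begin{equation}\label{stable}
U\,U_{P\cap F}=U\,U_P\qquad\mbox{for all }P\in{\cal P}.
\end{equation}
Let $F_1\subset F_2\subset\cdots$ be finite sets with union $\Ga$. For a fixed $P\ne\emptyset$, the sets $UU_{P\cap F_n}$ decrease to $UU_P$ by compactness. For large $n$ they are finite unions of right cosets of $U$, so they are eventually equal to $UU_P$. If the claim fails, there are non-empty $P_n\in\cal P$ with $UU_{P_n\cap F_n}\ne UU_{P_n}$. Passing to a subsequence, we may assume that $P_n$ is non-decreasing. The sets $UU_{P_n}$ then form a decreasing sequence of finite unions of cosets, which is constant for $n\ge m$, say. For large $n$ we get
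$$UU_{P_n}\subset UU_{P_n\cap F_n}\subset UU_{P_m\cap F_n}=UU_{P_m}=UU_{P_n},$$
a contradiction. This proves the claim.

Put $E_\ga=\ga(U)x_\ga$. By compactness it suffices to show that $\bigcap_{\delta\preceq\ga}E_\delta\ne\emptyset$ for every $\ga$, and we do this by transfinite induction. By the induction hypothesis and compactness, there is $y\in D$ lying in $E_\delta$ for all $\delta\prec\ga$. By assumption, $x_\ga\in E_{\ga f}$ for all $f\in F$. With $P=P(\ga)$, it follows that $x_\ga y^{-1}\in\ga(U_{P\cap F})$. By (\ref{stable}) we can write $x_\ga y^{-1}=uv$ with $u\in\ga(U)$ and $v\in\ga(U_P)=\bigcap_{\delta\prec\ga}\delta(U)$. Then $vy=u^{-1}x_\ga$ lies in $E_\delta$ for all $\delta\preceq\ga$.

(2) Choose a closed normal subgroup $N$ of $C$ such that $C/N$ is a Lie group and $N_\Ga=\{e\}$. For a closed invariant subgroup $D$ and $P\in\cal P$, let $D[P]$ be the image of $D\cap N_P$ in $C/N$. It is a closed subgroup, which grows with $D$ and shrinks as $P$ grows.

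Suppose that $D'\subset D$ and $D'[P]=D[P]$ for all $P\in\cal P$. Let $x\in D$ and $E_\ga=\ga(N)x\cap D'$. If $y\in D'$ lies in $E_\delta$ for all $\delta\prec\ga$, then
$$xy^{-1}\in\ga(D\cap N_{P(\ga)})\subset\ga(N)\,\ga(D'\cap N_{P(\ga)}).$$
The induction in (1) now shows that the sets $E_\ga$ have a common point. As $N_\Ga=\{e\}$, this point is $x$. Hence $D'=D$.

Given an infinite chain $D_1\supsetneq D_2\supsetneq\cdots$, we can therefore choose $P_n\in\cal P$ with $D_n[P_n]\supsetneq D_{n+1}[P_n]$. Along a subsequence on which $P_n$ is non-decreasing, the groups $D_n[P_n]$ decrease strictly. This is impossible for closed subgroups of a compact Lie group.
\end{proof}

In the second step of the next proof, shadowing in a subgroup yields expansivity on the quotient. This link appears, for compact abelian groups, in the closing remark of \cite{Bh2}.

\begin{theorem}\label{components}
Let a polycyclic-by-finite group $\Ga$ act expansively on a locally compact group $G$, and let $H$ be any closed invariant subgroup. Then $\Ga$ is expansive on $G/H$ if and only if it is expansive on $G^0/H^0$.
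\end{theorem}

\begin{proof}
By Lemma \ref{basic} we may assume that $\Ga$ is poly-$\Z$.

{\it Step 1: $\Ga$ is expansive on $G/G^0$.} Let $O$ be an almost connected open subgroup of $G$, and let $G_1=O_\Ga$. Then $G_1$ is a closed invariant almost connected subgroup containing $G^0$. Since $OG_1=O$, the action is expansive on $G/G_1$. Let $C$ be the largest compact normal subgroup of $G_1$. As $G_1/C$ is a Lie group, $CG^0$ is open in $G_1$, and so the action is expansive on $G_1/CG^0$.

The profinite group $CG^0/G^0$ is an equivariant quotient of $C$. By Lemma \ref{trace}(2), it satisfies the descending chain condition on closed invariant subgroups. As $W$ runs over its open subgroups, the groups $W_\Ga$ form a family which is closed under finite intersections and has trivial intersection. So one of them is trivial, and the action on $CG^0/G^0$ is expansive. Now apply Lemma \ref{basic}(3) twice.

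{\it Step 2: if $\Ga$ is expansive on $G/H^0$, then it is expansive on $G/H$.} Choose a neighbourhood $W$ of $e$ in $G$ with $(W^2H^0)_\Ga=H^0$. Let $\pi:H\to D=H/H^0$ be the quotient map. Choose a compact open subgroup $U$ of $D$ inside $\pi(W\cap H)$, and let $F$ be given by Lemma \ref{trace}(1). Choose a neighbourhood $V\subset W$ of $e$ in $G$ such that
$$V^{-1}f(V)\cap H\subset\pi^{-1}(U_F)\qquad\mbox{for all }f\in F.$$
Let $x\in(VH)_\Ga$. For each $\ga$ write $x=v_\ga h_\ga$ with $v_\ga\in\ga(V)$ and $h_\ga\in H$. For $f\in F$,
$$h_\ga h_{\ga f}^{-1}=v_\ga^{-1}v_{\ga f}\in\ga(V^{-1}f(V)\cap H).$$
So Lemma \ref{trace}(1) applies to the family $(\pi(h_\ga))$. It gives $h\in H$ such that $\pi(h_\ga h^{-1})\in\ga(U)$, and hence $h_\ga h^{-1}\in\ga(W)H^0$, for all $\ga$. Then $xh^{-1}=v_\ga h_\ga h^{-1}\in\ga(W^2H^0)$ for all $\ga$. Thus $xh^{-1}\in H^0$, and $x\in H$.

{\it Step 3.} If $\Ga$ is expansive on $G^0/H^0$, then it is expansive on $G/H^0$ by Step 1 and Lemma \ref{basic}(3), and hence on $G/H$ by Step 2. Conversely, let $\Ga$ be expansive on $G/H$. By Step 1 applied to $H$, it is expansive on $H/H^0$. By Lemma \ref{basic} it is then expansive on $G/H^0$, and hence on $G^0/H^0$.
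\end{proof}

We can now prove the quotient theorem.

\begin{theorem}\label{quotient}
Let a finitely generated virtually nilpotent group $\Ga$ act expansively on a locally compact group $G$. Let $H$ be any closed invariant subgroup, and let $K$ be the largest compact normal subgroup of $G^0$. Then $\Ga$ is expansive on $G/H$ if and only if it is expansive on the compact connected abelian group $K/(K\cap H)$. This is the case under each of the following conditions:
\begin{enumerate}
\item $G/H$ is finite dimensional.
\item $\Ga$ acts on $G/H$ through a virtually abelian group.
\item $H$ is finite dimensional.
\item Some abelian subgroup of $\Ga$ acts expansively on $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{nilp}, $K$ is connected and abelian. It is compact and characteristic in $G$, so $KH$ is a closed invariant subgroup. Put $Y=K\cap H$. The natural map $K/Y\to KH/H$ is an equivariant homeomorphism. By Lemma \ref{basic}, the first assertion will follow once we show that $\Ga$ is expansive on $G/KH$.

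The group $(KH)^0$ contains $K$. Hence $G^0/(KH)^0$ is a homogeneous manifold of the Lie group $G^0/K$, and $\Ga$ acts on it by diffeomorphisms fixing the base point. The tangent space at that point is a quotient of the Lie algebra of $G^0/K$. By Theorem \ref{nilp}, the base point is a hyperbolic fixed point of some $\ga\in\Ga$. By the Hartman--Grobman theorem, it has a neighbourhood containing no other full $\langle\ga\rangle$-orbit. So $\Ga$ is expansive on $G^0/(KH)^0$. As $\Ga$ is polycyclic-by-finite, Theorem \ref{components} shows that it is expansive on $G/KH$.

For the second assertion we use Theorem 3.1 of \cite{CL}: an action of a countable group $\Ga$ on a compact metrizable abelian group $X$ is expansive if and only if $\widehat X$ is a finitely generated $\Z\Ga$-module and $\ell^1(\Ga)\otimes_{\Z\Ga}\widehat X=0$. The group $K$ is metrizable, since a countable group acts expansively on it. So $\widehat K$ is finitely generated over the Noetherian ring $\Z\Ga$, and so is its submodule $\widehat{K/Y}$. In view of Lemma \ref{modules}, it remains to show that $M(K/Y)=\R\otimes\widehat{K/Y}$ is an expansive module.

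By duality there is an exact sequence
$$0\to M(K/Y)\to M(K)\to M(Y^0)\to0,$$
and $M(K)$ is expansive by Lemma \ref{linear}. Since $K/Y$ embeds equivariantly in $G/H$, Proposition \ref{sub} applies in cases (1) and (2). In case (3), $M(Y^0)$ is finite dimensional. In case (4), it is an expansive module for an abelian subgroup, by Lemma \ref{linear}. In these two cases Proposition \ref{cosub} applies.
\end{proof}

Together with Lemma \ref{basic}, this gives the following statement. For $\Ga=\Z$ and $H$ compact or normal, it is the quotient theorem of \cite{Sh}.

\begin{corollary}\label{Zd}
Let a finitely generated group $\Ga$ act on a locally compact group $G$, and let $H$ be any closed invariant subgroup. Suppose that $\Ga$ is virtually abelian, or that $\Ga$ is virtually nilpotent and $G$ is finite dimensional. Then the action on $G$ is expansive if and only if the actions on $H$ and on $G/H$ are both expansive.
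\end{corollary}

\begin{remark}\label{open}
We do not know whether conditions (1)--(4) can be omitted from Theorem \ref{quotient} for every finitely generated virtually nilpotent $\Ga$. By the first assertion of the theorem, they can be omitted for a given such $\Ga$ exactly when its expansive actions on compact connected abelian groups have expansive quotients. The proof shows that a counterexample would need both $K\cap H$ and $K/(K\cap H)$ to be infinite dimensional.
\end{remark}

Our last result shows that the hypothesis on $\Ga$ is needed. Its first part generalises the example in \cite{Bh2} from one polycyclic group to all those which are not virtually nilpotent. The affine representation used in the proof is a standard tool (see Breuillard \cite{Br}). We shall use Theorem A of \cite{Bh1}: an action on a connected Lie group is expansive if and only if every non-zero vector of the Lie algebra has an unbounded orbit.

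\begin{theorem}\label{sharp}
Every polycyclic-by-finite group which is not virtually nilpotent has an expansive action on a torus with a non-expansive quotient, and an expansive action on a non-trivial connected semisimple Lie group. For a virtually solvable group $\Ga$, the following are equivalent:
\begin{enumerate}
\item $\Ga$ is finitely generated and virtually nilpotent.
\item Every expansive action of $\Ga$ on a finite dimensional locally compact group $G$ is expansive on $G/H$ for every closed invariant subgroup $H$.
\item The same holds for finite dimensional compact abelian groups $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Ga$ be polycyclic-by-finite and not virtually nilpotent. By a theorem of Mal'cev, it has a subgroup $\Ga_1$ of finite index such that $N=[\Ga_1,\Ga_1]$ is nilpotent. The abelian group $\Ga_1/N$ acts on the finitely generated abelian group $A=N/[N,N]$. Suppose that all eigenvalues of this action on $A\otimes\C$ are roots of unity. Then some subgroup $\Ga_2\supset N$ of finite index in $\Ga_1$ acts unipotently on $A\otimes\C$ and trivially on the torsion subgroup of $A$, so $\Ga_2/[N,N]$ is nilpotent. By P.~Hall's criterion $\Ga_2$ is nilpotent, a contradiction. (See \cite{Se} for the theorems of Mal'cev and Hall.)

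Hence there are a joint eigenvalue $\chi:\Ga_1/N\to\C^\times$ and $t\in\Ga_1$ such that $\chi(t)$ is not a root of unity. The values of $\chi$ are algebraic units and generate a number field $k$, with ring of integers $\Oc_k$. Taking a joint eigenvector in $\Hom(A,k)$ and clearing denominators, we get a non-zero homomorphism $b:N\to\Oc_k$ with $b(\ga n\ga^{-1})=\chi(\ga)b(n)$. Put $\beta(\ga)=b(t\ga t^{-1}\ga^{-1})$. Then $\beta(\ga\delta)=\beta(\ga)+\chi(\ga)\beta(\delta)$, and $\beta=(\chi(t)-1)b$ on $N$. The group $\beta(N)$ is non-zero and stable under multiplication by $\chi(\Ga_1)$, so it spans $k$ over $\Q$.

Let $E\subset\C$ be the Galois closure of $k$, and let $\sigma_1,\dots,\sigma_r:k\to E$ be the embeddings of $k$. By Kronecker's theorem we may assume that $|\sigma_1\chi(t)|\ne1$. Define representations $\rho_i:\Ga_1\to\GL(2,\Oc_E)$ by
$$\rho_i(\ga)=\begin{pmatrix}\sigma_i\chi(\ga)&\sigma_i\beta(\ga)\\0&1\end{pmatrix}.$$
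Choose positive integers $n_1,\dots,n_r$ such that
\begin{equation}\label{generic}
\sum_in_i\log|\tau\sigma_i\chi(t)|\ne0\qquad\mbox{for all }\tau\in{\rm Gal}(E/\Q).
\end{equation}
This is possible, since only finitely many hyperplanes have to be avoided. The representation $\rho=\bigotimes_i{\rm Sym}^{n_i}\rho_i$ acts on a free $\Oc_E$-module $L$ of finite rank. So $\Ga_1$ acts on the torus $T=(L\otimes_\Z\R)/L$, whose complexified Lie algebra is $\bigoplus_\tau\tau\rho$.

Let $v$ be a vector of $\tau\rho$ with bounded orbit. As $N$ acts unipotently, it fixes $v$. The subgroup $\{(\tau\sigma_i\beta(n))_i\mid n\in N\}$ spans $\C^r$, and so it is Zariski dense in $\C^r$. Therefore $v$ is fixed by the upper unitriangular group acting on each tensor factor separately. It follows that $v$ is a multiple of $\bigotimes_ie_1^{n_i}$, where $e_1$ is the first standard basis vector. The element $t$ multiplies this vector by $\prod_i(\tau\sigma_i\chi(t))^{n_i}$, so $v=0$ by (\ref{generic}). Thus $\Ga_1$ is expansive on $T$. On the other hand, each $\rho_i$ has the trivial module $\Oc_E$ as a quotient, and hence so has $\rho$. So $T$ has a non-trivial quotient torus $T'$ on which $\Ga_1$ acts trivially.

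Next let $\Ga_1$ act on ${\rm SL}(2,\C)$ by conjugation through $\rho_1$. A vector of the Lie algebra with bounded orbit commutes with a non-trivial upper unitriangular matrix, so it is strictly upper triangular. It is then multiplied by $\sigma_1\chi(t)$ under $t$, and so it is zero. Hence this action is expansive too.

To pass from $\Ga_1$ to $\Ga$, let $\Ga_1$ act on a group $X$, and put
$$\widetilde X=\{\phi:\Ga\to X\mid\phi(\delta\eta)=\delta(\phi(\eta))\mbox{ for all }\delta\in\Ga_1,\ \eta\in\Ga\},$$
with $(\ga\phi)(\eta)=\phi(\eta\ga)$. This is a product of finitely many copies of $X$. If $U_{\Ga_1}=\{e\}$ in $X$, then $\{\phi\mid\phi(1)\in U\}_\Ga=\{e\}$. So $\Ga$ acts expansively on the torus $\widetilde T$ and on a power of ${\rm SL}(2,\C)$. It acts on the quotient $\widetilde{T'}$ of $\widetilde T$ through a finite group, and hence not expansively. This proves the first assertion.

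Now let $\Ga$ be virtually solvable. Theorem \ref{quotient} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). We claim that every subgroup $\Lambda$ of $\Ga$ is finitely generated. The left shift action on the zero dimensional group $G=(\Z/2\Z)^\Ga$ is expansive. Let $H$ be the subgroup of functions which are constant on each coset $\eta\Lambda$. By (3), there is a finite set $F\subset\Ga$ such that $(U+H)_\Ga=H$, where $U$ consists of the functions vanishing on $F$. Let $\Lambda_0$ be the subgroup generated by $F^{-1}F\cap\Lambda$, and let $x$ be its indicator function. Two points of $F$ in the same left coset of $\Lambda$ lie in the same left coset of $\Lambda_0$. So every translate of $x$ agrees on $F$ with an element of $H$. Hence $x\in(U+H)_\Ga=H$, which means that $\Lambda=\Lambda_0$. This proves the claim.

A virtually solvable group whose subgroups are all finitely generated is polycyclic-by-finite. By (3) and the first assertion, $\Ga$ is virtually nilpotent.
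\end{proof}

\end{document}
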